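\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Dy}{\mathcal{D}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{\textbf{Operator-weighted sparse bounds\\ from the Cauchy--Schwarz inequality}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Limani and Pott proved that the sparse Lerner operators over a collection
$\Sp$ are bounded on an operator-weighted space $L^2_W(\mu)$ exactly when $W$
satisfies the $A_2$-condition on $\Sp$, with a dimension-free bound by the
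power $3/2$ of the characteristic. We give a short proof whose only tool is
the Cauchy--Schwarz inequality. It uses no stopping times, almost
orthogonality, maximal inequality or reverse H\"older inequality, and it also
yields the mixed $A_2$-$A_\infty$ bound without a doubling assumption on
$\mu$. As an application, we extend the $3/2$ bound for the Bergman
projection from matrix weights to operator weights.
\end{abstract}

\section{Introduction}

Throughout, $\mu$ is a locally finite positive Borel measure on $\R^d$ and
$\Dy$ is a dyadic grid. All we need to know about $\Dy$ is that it is
countable and that two of its cubes are either disjoint or nested. We discard
cubes of measure zero and write $\av{f}_Q=\mu(Q)^{-1}\int_Q f\,d\mu$. For
$0<\eta\le1$, a collection $\Sp\subset\Dy$ is \emph{$\eta$-sparse} if there
are pairwise disjoint Borel sets $E_Q\subset Q$ with
\[
 \mu(E_Q)\ge\eta\,\mu(Q),\qquad Q\in\Sp .
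\]
In \cite{LP21} it is required that the maximal cubes of $\Sp$ strictly inside
$Q$ have total measure at most $\mu(Q)/2$. Removing these cubes from $Q$
produces sets $E_Q$ as above, so such collections are $\frac12$-sparse.

Let $\Hil$ be a separable Hilbert space, with norm $|\cdot|$ and inner
product $(\cdot|\cdot)$, linear in the first variable. An
\emph{operator-valued weight} is a function $W$ on $\R^d$ whose values are
almost everywhere positive invertible operators on $\Hil$, such that
$W^{\pm1}$ are weakly locally integrable and the averages $\av{W^{\pm1}}_Q$
are bounded operators. The space $L^2_W=L^2_W(\mu,\Hil)$ carries the norm
\[
 \|f\|_{L^2_W}=\Big(\int |W^{1/2}f|^2\,d\mu\Big)^{1/2}.
\]
The \emph{test functions}, that is, finite sums of functions $he$ with
$e\in\Hil$ and $h$ scalar, bounded and compactly supported, are dense in
$L^2_W$. Writing $(f|g)=(W^{1/2}f|W^{-1/2}g)$, we see that
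\begin{equation}\label{duality}
 \int|(f|g)|\,d\mu\le\|f\|_{L^2_W}\|g\|_{L^2_{W^{-1}}}.
\end{equation}
In particular, for bounded $\varphi$ the average $\av{\varphi f}_Q$ exists as
a weak integral and depends continuously on $f\in L^2_W$. The two
characteristics of interest are
\begin{align*}
 [W]_{A_2^\Sp}&=\sup_{Q\in\Sp}\big\|\av{W}_Q^{1/2}\av{W^{-1}}_Q^{1/2}\big\|^2,\\
 [W]_{A_\infty}&=\sup_{e\ne0}\,\sup_{Q\in\Dy}
   \frac{\int_Q M(1_Qw_e)\,d\mu}{\int_Qw_e\,d\mu},
\end{align*}
where $w_e=(We|e)$ and $Mh=\sup_{Q\in\Dy}1_Q\av{|h|}_Q$.

Sparse operators have been central to weighted theory since Lerner's proof of
the $A_2$ theorem \cite{Ler13}. For matrix weights, they were bounded by the
power $3/2$ of the $A_2$-characteristic by Bickel and Wick \cite{BW15} and by
Isralowitz, Kwon and Pott \cite{IKP15}. Nazarov, Petermichl, Treil and
Volberg \cite{NPTV17} proved a mixed $A_2$-$A_\infty$ bound and transferred
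it to Calder\'on--Zygmund operators, for which the exponent $3/2$ is now
known to be optimal \cite{DPTV24}. Non-doubling measures are treated in
\cite{BBDPW25}. The constants in these results depend on $\dim\Hil$, and for
the Hilbert transform this cannot be avoided \cite{GPTV04}.

Limani and Pott \cite{LP21} discovered that sparse operators obey a
dimension-free bound. They split $\Sp$ into generations, prove that the
weighted mass decays geometrically from one generation to the next, and sum
the corresponding operators with the Cotlar--Stein lemma. Recently Hyt\"onen,
Li, Yang and Yuan \cite[Corollary 8.4]{HLYY26} extended the boundedness to
$L^p$ and to Banach spaces, for Lebesgue measure and weights satisfying the
full $A_p$-condition. Such weights obey a reverse H\"older inequality,
whereas the $A_2^\Sp$-condition gives no self-improvement, as the case of a
single cube shows. The aim of this note is an elementary proof of the
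Limani--Pott theorem in its full generality.

\section{Main results and outline}

The \emph{sparse Lerner operators} over $\Sp$ are
\begin{equation}\label{T}
 T^\Sp_{\psi,\varphi}f=\sum_{Q\in\Sp}\psi_Q\,\av{\varphi_Qf}_Q ,
\end{equation}
where $\psi_Q,\varphi_Q$ are measurable complex-valued functions with
$|\psi_Q|,|\varphi_Q|\le1_Q$. Their norms will always be taken on $L^2_W$.

\begin{thm}\label{main}
Let $\Sp$ be $\eta$-sparse. The operators $T^\Sp_{\psi,\varphi}$ all extend
boundedly from the test functions to $L^2_W$ if and only if
$[W]_{A_2^\Sp}<\infty$. In that case the series \eqref{T} converges
unconditionally in $L^2_W$ for every $f\in L^2_W$, and
\[
 [W]_{A_2^\Sp}^{1/2}\le\sup_{\psi,\varphi}\|T^\Sp_{\psi,\varphi}\|
 \le4\eta^{-2}\,[W]_{A_2^\Sp}^{3/2}.
\]
\end{thm}

For $\eta=\frac12$ this is \cite[Theorem 2.1]{LP21}, with the constant $16$
in place of $64$. The same proof gives the mixed bound of
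\cite[Corollary 2.2]{LP21}, which was derived there for doubling measures
from the sharp reverse H\"older inequality.

\begin{cor}\label{mixed}
For every $\mu$ and every $\eta$-sparse collection $\Sp$,
\[
 \sup_{\psi,\varphi}\|T^\Sp_{\psi,\varphi}\|\le
 4\eta^{-1}\,[W]_{A_2^\Sp}^{1/2}\,[W]_{A_\infty}^{1/2}\,
 [W^{-1}]_{A_\infty}^{1/2}.
\]
\end{cor}

Let us describe the method and its sources. We apply one embedding
inequality, Lemma \ref{embed}, first to $W^{-1}$ and then to $W$. Joining two
embeddings by the $A_2$-condition is the scheme of the finite-dimensional
proofs \cite{BW15,IKP15,NPTV17}. For a scalar weight, Lemma \ref{embed} is a
case of the dual dyadic Carleson embedding theorem. We prove it by expanding
a square twice and cancelling a common factor. This device is classical: it
occurs in proofs of Hardy's inequality and in the Senichkin--Vinogradov test,
which Treil and Volberg \cite{TV97} used for a matrix embedding theorem. The
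point here is that, for sparse sums, it only calls on the hypothesis for one
vector at a time, so the dimension never enters. The closest statement we
know is the variable-weight embedding theorem \cite[Theorem C]{BBDPW25}. It
assumes a pointwise comparison between the weights attached to nested cubes,
which Lemma \ref{embed} does not need. The other ingredient, Lemma \ref{A2},
is the operator form of the familiar estimate
$w(Q)\le\eta^{-2}[w]_{A_2}w(E_Q)$, which also underlies \cite{LP21}.

Our application concerns the upper half-plane $\C_+$ with the measure
$dA_\gamma=(\Im\xi)^\gamma dA(\xi)$, $\gamma>-1$, and the operators
\[
 P_\gamma f(z)=\int_{\C_+}\frac{f(\xi)\,dA_\gamma(\xi)}{(z-\bar\xi)^{2+\gamma}},
 \qquad
 P^+_\gamma f(z)=\int_{\C_+}\frac{f(\xi)\,dA_\gamma(\xi)}{|z-\bar\xi|^{2+\gamma}}.
\]
For an interval $J\subset\R$, let $Q_J=J\times(0,|J|]$. Taking averages with
respect to $A_\gamma$, put
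$[W]_{B_2(\gamma)}=\sup_J\|\av{W}_{Q_J}^{1/2}\av{W^{-1}}_{Q_J}^{1/2}\|^2$.

\begin{thm}\label{bergman}
There is a constant $C_\gamma$, independent of $\Hil$ and $W$, such that
$P_\gamma$ and $P_\gamma^+$ have norm at most
$C_\gamma[W]_{B_2(\gamma)}^{3/2}$ on $L^2_W(A_\gamma,\Hil)$.
\end{thm}

Aleman and Constantin \cite{AC12} obtained the exponent $5/2$ for operator
weights on the disc, and Huo and Wick \cite{HW20} the exponent $2$ for matrix
weights. In \cite[Theorem 2.3]{LP21} the exponent $3/2$ is reached for
$\Hil=\C^N$ with a constant depending on $N$, and the infinite-dimensional
case is left open.

Section \ref{prelim} contains the two lemmas, and Section \ref{proofs} the
proofs of Theorem \ref{main} and Corollary \ref{mixed}. Theorem
\ref{bergman} is deduced from Theorem \ref{main} in Section \ref{berg}.

\section{Preliminary results and notation}\label{prelim}

For $e\in\Hil$ and a bounded Borel set $E$ we write
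\[
 \|e\|_{W,E}=\|1_Ee\|_{L^2_W},\qquad\text{so that}\qquad
 \|e\|_{W,Q}^2=\mu(Q)\,(e\,|\av{W}_Qe).
\]
Let $\Lambda_W\le\infty$ be the least constant in the \emph{packing
condition}
\begin{equation}\label{pack}
 \sum_{R\in\Sp,\ R\subseteq Q}\|e\|_{W,R}^2\le\Lambda_W\,\|e\|_{W,Q}^2,
 \qquad Q\in\Sp,\ e\in\Hil .
\end{equation}

\subsection{The packing condition}

\begin{lemma}\label{embed}
Suppose $\Lambda_W<\infty$. If $\F\subset\Sp$ is finite, $e_Q\in\Hil$ and
$|\psi_Q|\le1_Q$, then
\[
 \Big\|\sum_{Q\in\F}\psi_Qe_Q\Big\|_{L^2_W}^2
 \le4\Lambda_W\sum_{Q\in\F}\|e_Q\|_{W,Q}^2 .
\]
\end{lemma}

\begin{proof}
All cubes below belong to $\F$, and we drop $W$ from the subscripts. Put
\[
 s_R=\sum_{Q:\,Q\supseteq R}\|e_Q\|_R,\qquad
 X=\sum_{R\subseteq Q}\|e_R\|_R\|e_Q\|_R=\sum_R\|e_R\|_R\,s_R .
\]
Cubes that meet are nested, so expanding the square gives
\[
 \Big\|\sum_Q\psi_Qe_Q\Big\|_{L^2_W}^2
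 \le2\sum_{R\subseteq Q}\int_R|W^{1/2}e_R|\,|W^{1/2}e_Q|\,d\mu\le2X .
\]
Expanding $s_P^2$ in the same way gives
\[
 \sum_Ps_P^2\le2\sum_{R\subseteq Q}\ \sum_{P:\,P\subseteq R}
 \|e_R\|_P\|e_Q\|_P\le2\Lambda_WX ,
\]
where the inner sum was estimated by Cauchy--Schwarz and by \eqref{pack} on
the cube $R$, for each of the vectors $e_R$ and $e_Q$. Hence
\[
 X^2\le\Big(\sum_R\|e_R\|_R^2\Big)\Big(\sum_Rs_R^2\Big)
 \le2\Lambda_WX\sum_R\|e_R\|_R^2 .
\]
Since $X$ is finite, $2X\le4\Lambda_W\sum_R\|e_R\|_R^2$.
\end{proof}

\subsection{The $A_2$-condition}

Let $A=[W]_{A_2^\Sp}$ be finite. Taking adjoints shows that
$[W^{-1}]_{A_2^\Sp}=A$ and that
$|\av{W^{-1}}_Q^{1/2}\av{W}_Qe|\le A^{1/2}|\av{W}_Q^{1/2}e|$. The latter
reads
\begin{equation}\label{A2form}
 \|\av{W}_Qe\|_{W^{-1},Q}\le A^{1/2}\|e\|_{W,Q},\qquad Q\in\Sp,\ e\in\Hil .
\end{equation}

\begin{lemma}\label{A2}
If $\Sp$ is $\eta$-sparse, then $\Lambda_W$ and $\Lambda_{W^{-1}}$ are at
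most $\eta^{-2}A$.
\end{lemma}

\begin{proof}
Let $R\in\Sp$, $e\in\Hil$ and $u=\av{W}_Re$. By \eqref{duality} and
\eqref{A2form},
\[
 \eta\,\|e\|_{W,R}^2\le\mu(E_R)\,(e|u)
 \le\|e\|_{W,E_R}\|u\|_{W^{-1},R}
 \le A^{1/2}\|e\|_{W,E_R}\|e\|_{W,R}.
\]
Thus $\|e\|_{W,R}^2\le\eta^{-2}A\,\|e\|_{W,E_R}^2$. Summing over
$R\subseteq Q$ gives \eqref{pack}, because the sets $E_R$ are disjoint
subsets of $Q$. The same applies to $W^{-1}$.
\end{proof}

\section{Proof of the main result}\label{proofs}

\subsection{The lower bound}

\begin{proof}[Proof of necessity and of the lower bound in Theorem \ref{main}]
For $Q\in\Sp$, the operator $\mathbb{E}_Qf=1_Q\av{f}_Q$ is continuous on
$L^2_W$. It is of the form \eqref{T}, with all terms but one equal to zero.
For $f=1_QW^{-1}e$ and $v=\mu(Q)^{1/2}\av{W^{-1}}_Q^{1/2}e$ we have
\[
 \|f\|_{L^2_W}=|v|,\qquad
 \|\mathbb{E}_Qf\|_{L^2_W}=\big|\av{W}_Q^{1/2}\av{W^{-1}}_Q^{1/2}v\big| .
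\]
These vectors $v$ are dense in $\Hil$, as $\av{W^{-1}}_Q^{1/2}$ is
self-adjoint and injective. Therefore
$[W]_{A_2^\Sp}^{1/2}\le\sup_{Q\in\Sp}\|\mathbb{E}_Q\|$, which proves the
lower bound.

Suppose now only that each operator \eqref{T} is bounded, with no
uniformity. Let $T'$ and $T''$ be given by the choices
$(\psi_R,\varphi_R)=(1_{E_R},1_R)$ and $(1_R,1_{E_R})$, $R\in\Sp$. Since the
sets $E_R$ are disjoint, every test function satisfies
\[
 T''(1_{E_Q}T'f)=T''\big(1_{E_Q}\av{f}_Q\big)
 =\frac{\mu(E_Q)}{\mu(Q)}\,\mathbb{E}_Qf .
\]
So $\|\mathbb{E}_Q\|\le\eta^{-1}\|T'\|\|T''\|$ for all $Q\in\Sp$, and
$[W]_{A_2^\Sp}<\infty$.
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of sufficiency and of the upper bound in Theorem \ref{main}]
Let $A=[W]_{A_2^\Sp}<\infty$ and $f\in L^2_W$. Put $e_Q=\av{\varphi_Qf}_Q$
and $u_Q=\av{W}_Qe_Q$. For finite $\F\subset\Sp$,
\[
 \sigma:=\sum_{Q\in\F}\|e_Q\|_{W,Q}^2=\sum_{Q\in\F}\mu(Q)\,(e_Q|u_Q)
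 =\int\Big(f\,\Big|\sum_{Q\in\F}\overline{\varphi_Q}\,u_Q\Big)\,d\mu .
\]
By \eqref{duality}, Lemma \ref{embed} for $W^{-1}$, and \eqref{A2form},
\[
 \sigma^2\le4\Lambda_{W^{-1}}\|f\|_{L^2_W}^2\sum_{Q\in\F}\|u_Q\|_{W^{-1},Q}^2
 \le4\Lambda_{W^{-1}}A\,\|f\|_{L^2_W}^2\,\sigma .
\]
Cancelling $\sigma$ and letting $\F$ increase to $\Sp$, we get
$\sum_{Q\in\Sp}\|e_Q\|_{W,Q}^2\le4\Lambda_{W^{-1}}A\|f\|_{L^2_W}^2$.
Lemma \ref{embed} for $W$ now shows that the series
$T^\Sp_{\psi,\varphi}f=\sum_Q\psi_Qe_Q$ satisfies the Cauchy criterion for
unconditional convergence in $L^2_W$, and that
\begin{equation}\label{final}
 \|T^\Sp_{\psi,\varphi}f\|_{L^2_W}
 \le4\,(A\,\Lambda_W\Lambda_{W^{-1}})^{1/2}\,\|f\|_{L^2_W}.
\end{equation}
By Lemma \ref{A2}, the constant is at most $4\eta^{-2}A^{3/2}$.
\end{proof}

For a test function $f$, this sum is also the pointwise sum of \eqref{T}.
Indeed, the scalar case $W=1$, applied to $|f|$, shows that the series
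converges absolutely almost everywhere, and convergence in $L^2_W$ implies
almost everywhere convergence along a subsequence.

\begin{proof}[Proof of Corollary \ref{mixed}]
For $R\subseteq Q$ we have $\av{w_e}_R\le M(1_Qw_e)$ on $R$. Summing over
$R\in\Sp$, we find
\[
 \sum_{R\subseteq Q}\|e\|_{W,R}^2
 \le\eta^{-1}\sum_{R\subseteq Q}\mu(E_R)\av{w_e}_R
 \le\eta^{-1}\int_QM(1_Qw_e)\,d\mu .
\]
Thus $\Lambda_W\le\eta^{-1}[W]_{A_\infty}$, and likewise for $W^{-1}$. Insert
these bounds in \eqref{final}.
\end{proof}

\section{Weighted bounds for the Bergman projection}\label{berg}

We use Carleson boxes over shifted grids, as in \cite{PR13,LP21}. In place of
convex body domination, we separate the variables in the kernel by the
standard device of Fourier inversion. This exhibits the projection as an
average of sparse Lerner operators.

\begin{proof}[Proof of Theorem \ref{bergman}]
Let $\mu=A_\gamma$. For $\omega\in\{0,\frac13,\frac23\}$, the intervals
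\[
 2^j\big([0,1)+m+(-1)^j\omega\big),\qquad j,m\in\Z,
\]
form a dyadic grid $\Dy^\omega$ on $\R$. The boxes $Q_J$, $J\in\Dy^\omega$,
are disjoint or nested, and their upper halves are pairwise disjoint. Since
$\mu(Q_J)=|J|^{2+\gamma}/(1+\gamma)$, they form an $\eta$-sparse collection
$\Sp^\omega$ with $\eta=1-2^{-1-\gamma}$. Let $J'$ be the half-open middle
third of $J$. For each $j$, the sets $J'$ partition $\R$ as $J$ runs through
the intervals of length $2^j$ in the three grids.

Let $P$ be $P_\gamma$ or $P_\gamma^+$. Its kernel is $k(z-\bar\xi)$, where
$k$ can be extended to a smooth function on $\R^2\setminus\{0\}$, positively
homogeneous of degree $-2-\gamma$. Choose
$\chi\in C_c^\infty(\{0<|\zeta|<\frac13\})$ with
$\sum_{j\in\Z}\chi(2^{-j}\zeta)=1$ for $\zeta\neq0$, and put $\kappa=\chi k$.
Then
\[
 k(z-\bar\xi)=\sum_{j\in\Z}2^{-j(2+\gamma)}\kappa\big(2^{-j}(z-\bar\xi)\big).
\]
If the $j$th term is nonzero, then $\Im z$, $\Im\xi$ and $|\Re z-\Re\xi|$ are
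less than $2^j/3$. So $z,\xi\in Q_J$ for the unique $J$ with $|J|=2^j$ and
$\Re z\in J'$. Consequently
\[
 k(z-\bar\xi)=\frac1{1+\gamma}\sum_\omega\sum_{J\in\Dy^\omega}
 \frac{1_{J'}(\Re z)\,1_{Q_J}(z)\,1_{Q_J}(\xi)}{\mu(Q_J)}\,
 \kappa\Big(\frac{z-\bar\xi}{|J|}\Big).
\]
Write $\kappa(\zeta)=\int_{\R^2}\widehat\kappa(t)e^{2\pi i\,t\cdot\zeta}\,dt$,
where $\widehat\kappa\in L^1$ and the dot is the real scalar product, and set
\[
 \psi^t_{Q_J}(z)=1_{J'}(\Re z)1_{Q_J}(z)\,e^{2\pi i\,t\cdot z/|J|},\qquad
 \varphi^t_{Q_J}(\xi)=1_{Q_J}(\xi)\,e^{-2\pi i\,t\cdot\bar\xi/|J|}.
\]
For a test function $f$ and $z\in\C_+$ we obtain
\[
 Pf(z)=\frac1{1+\gamma}\sum_\omega\int_{\R^2}\widehat\kappa(t)\,
 T^{\Sp^\omega}_{\psi^t,\varphi^t}f(z)\,dt .
\]
Fubini's theorem applies because $f\in L^1(\mu)$ and the only intervals that
contribute have $|J|\ge\Im z$, one for each length. Minkowski's inequality
and Theorem \ref{main} now give the claim, with
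$C_\gamma=12\,\eta^{-2}(1+\gamma)^{-1}\|\widehat\kappa\|_{L^1}$.
\end{proof}

\end{document}
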